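\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst,enumerate,tikz}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\theoremstyle{definition}
\newtheorem{remark}{\textbf{Remark}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vcg}[1]{\boldsymbol{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\Tn}{Ti\textsubscript{74}Nb\textsubscript{23}Al\textsubscript{3}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the stability of $V_{II}$ junctions between martensitic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
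Two incompatible plates of martensite can meet along a plane if each of them undergoes a plastic slip. Della Porta showed that the resulting $V_{II}$ junctions are, under suitable hypotheses, strict weak local minimisers of an elastically rigid elasto-plastic energy, up to rigid motions. His argument rests on the Ball--James characterisation of plane strain, on a weak Hadamard jump condition and on a theorem of Reshetnyak. In this work we prove the same result without any of these tools. We first observe that an admissible deformation sends a family of parallel half-lines to straight half-lines, which must again be parallel because the deformation is Lipschitz. We then compare the two sides of the junction by a linear change of variables, so that no traces of the gradient are needed.
\end{abstract}

\section{Introduction}
In a martensitic transformation a crystal passes from a symmetric phase, the austenite, to one of several variants of a less symmetric phase, the martensite. In the theory of Ball and James \cite{BJ1} (see also \cite{Bha}) each variant corresponds to an energy well. Two constant deformation gradients $\mt A_1,\mt A_2$ can meet across a plane of normal $\vc m$ exactly when
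\[
\mt A_1-\mt A_2=\vc b\otimes\vc m\qquad\text{for some }\vc b\in\R^3.
\]
Some alloys, among them \Tn, nevertheless display junctions between plates for which
\[
\rank(\mt A_1-\mt 1)=\rank(\mt A_2-\mt 1)=1,\qquad \rank(\mt A_1-\mt A_2)=2.
\]
These are called $V_{II}$ junctions. We refer to \cite{DP} for the experimental literature, and to \cite{BDI} for a recent analysis of incompatible variants in a closely related alloy.

Della Porta \cite{DP} modelled a $V_{II}$ junction as a piecewise linear map in which one plastic slip in each plate restores compatibility. His stability theorem \cite[Thm.~5.1]{DP} says that such a map is a strict weak local minimiser modulo rigid motions. The proof has four external ingredients. The plane strain theorem of \cite{BJ2} shows that the gradient of a competitor is constant along certain characteristic lines. This gives traces on the junction plane, which are related by a weak jump condition from \cite{DP2}. Reshetnyak's theorem \cite{Res} then makes the remaining rotations constant, and \cite[Prop.~4]{BJ1} is used to match them.

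The aim of this note is to prove the stability theorem directly. We keep from \cite{DP} the plan of carrying the junction condition along the characteristic lines. The simplification comes from the fact that the regions of the junction are unbounded, so that they contain whole characteristic half-lines. Each of these has a straight image, and two straight half-lines which stay a bounded distance apart are parallel. This one observation replaces both the plane strain theorem and Reshetnyak's theorem, and it reduces the jump condition to differentiating an identity between two Lipschitz maps. Apart from basic calculus for Lipschitz maps, we only use invariance of domain. We claim no originality for bounding distances from below by means of the inverse map, a familiar device in rigidity theory (cf.\ \cite{John,BJ2}), nor for recognising a straight segment by means of a $1$-Lipschitz function.

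The paper is organised as follows. Section \ref{Model} recalls the energy, Section \ref{Rigid} contains the lemma on half-lines, and Section \ref{Plastic} deals with plastic junctions. In Section \ref{Stab} we prove the stability theorem. Two conditions which are used in the proof in \cite{DP}, but are not written in the definitions there, are included in our definitions; Proposition \ref{Sharp} shows that the conclusion fails without them. Section \ref{Concl} contains some final comments.

\section{An energy for martensite with plastic slips}
\label{Model}
We use the model of \cite[Sec.~2]{DP}, which follows the variational approach to plasticity of \cite{OR}. Let $\mathcal M$ be a finite set of symmetric positive definite $3\times3$ matrices, the martensitic variants. Let $\mathcal S$ be a finite set of slip systems $\vcg\phi\otimes\vcg\psi$, with $\vcg\phi\ne\vc 0$, $|\vcg\psi|=1$ and $\vcg\phi\cdot\vcg\psi=0$. Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $f(0)=0$. For $\mt G\notin SO(3)$ we set
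\[
W(\mt G):=\min\bigl\{f(|t|):\ \mt G=\mt Q\mt U(\mt 1+t\vcg\phi\otimes\vcg\psi),\ \mt Q\in SO(3),\ \mt U\in\mathcal M,\ \vcg\phi\otimes\vcg\psi\in\mathcal S,\ t\in\R\bigr\},
\]
where $\min\emptyset=+\infty$. On the austenite well $SO(3)$ we set $W=0$, as is tacitly done in the proof of \cite[Thm.~5.1]{DP}. Thus $W\geq0$, $W(\mt Q\mt G)=W(\mt G)$ for $\mt Q\in SO(3)$, and the zero set of $W$ consists of the finitely many disjoint compact wells $SO(3)\mt U$, $\mt U\in\mathcal M\cup\{\mt 1\}$.

Below, $|\cdot|$ denotes the operator norm on matrices. A \emph{wedge} is an open region of $\R^3$ between two half-planes, its \emph{faces}, whose common boundary is a line through the origin.

\section{A rigidity result on unbounded domains}
\label{Rigid}
The following lemma is the only analytic ingredient of the proof.

\begin{lemma}
\label{Rays}
Let $\Omega\subset\R^3$ be open and convex, and let $\vc e\neq\vc 0$ satisfy $\Omega+s\vc e\subset\Omega$ for all $s\geq0$. Let $\mt F$ be an invertible matrix, $\eps<|\mt F^{-1}|^{-1}$ and $\vc g\in\R^3$. Suppose that $\vcg\rho\colon\Omega\to\R^3$ is Lipschitz and that
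\[
|\nabla\vcg\rho-\mt F|\leq\eps,\qquad (\nabla\vcg\rho)^T(\nabla\vcg\rho)\,\vc e=\vc g\qquad\text{a.e.\ in }\Omega.
\]
Then there exists $\vc c\in\R^3$ such that
\[
\vcg\rho(\vc x+s\vc e)=\vcg\rho(\vc x)+s\vc c\qquad\text{for all }\vc x\in\Omega,\ s\geq0.
\]
\end{lemma}

\begin{proof}
We have $\vc g\cdot\vc e=|(\nabla\vcg\rho)\vc e|^2>0$ a.e., and by scaling $\vc e$ and $\vc g$ we may assume that this number is $1$. Then $\vcg\rho$ is $1$-Lipschitz in the parameter $s$ along almost every half-line $\vc x+s\vc e$, and by continuity along all of them.

Since $\Omega$ is convex, $\vcg\rho(\vc x)-\mt F\vc x$ is $\eps$-Lipschitz. Hence $\vcg\rho$ is bi-Lipschitz, and $\vcg\rho(\Omega)$ is open by invariance of domain. Define $h(\vc z):=\vc g\cdot\vcg\rho^{-1}(\vc z)$ on $\vcg\rho(\Omega)$. Bi-Lipschitz maps preserve null sets, so we may differentiate $h(\vcg\rho(\vc x))=\vc g\cdot\vc x$ almost everywhere:
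\[
(\nabla\vcg\rho)^T\,\nabla h(\vcg\rho)=\vc g=(\nabla\vcg\rho)^T(\nabla\vcg\rho)\vc e .
\]
Therefore $\nabla h(\vcg\rho)=(\nabla\vcg\rho)\vc e$ is a unit vector a.e., and $h$ is $1$-Lipschitz on every ball contained in $\vcg\rho(\Omega)$.

Fix $\vc x\in\Omega$ and let $\vcg\gamma(s):=\vcg\rho(\vc x+s\vc e)$. Every $s_0\ge0$ has a neighbourhood in $[0,\infty)$ which $\vcg\gamma$ maps into such a ball. For $s<s'$ in this neighbourhood,
\[
s'-s=h(\vcg\gamma(s'))-h(\vcg\gamma(s))\leq|\vcg\gamma(s')-\vcg\gamma(s)|\leq s'-s .
\]
So $\vcg\gamma$ locally preserves distances. By the equality case of the triangle inequality it is locally affine, and hence affine: $\vcg\rho(\vc x+s\vc e)=\vcg\rho(\vc x)+s\,\vc c(\vc x)$ for all $s\geq0$. Finally, if $L$ is the Lipschitz constant of $\vcg\rho$, then
\[
s\,|\vc c(\vc x)-\vc c(\vc x')|\leq 2L|\vc x-\vc x'|\qquad\text{for all }s\geq0,
\]
and so $\vc c$ is constant.
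\end{proof}

The case of Liouville's theorem which we need is an immediate consequence.

\begin{corollary}
\label{Liou}
Let $\Omega$ be a convex wedge, and let $\mt F$ and $\eps$ be as in Lemma \ref{Rays}. If $\vcg\rho$ is Lipschitz, with $|\nabla\vcg\rho-\mt F|\leq\eps$ and $\nabla\vcg\rho\in SO(3)\mt F$ a.e.\ in $\Omega$, then $\nabla\vcg\rho$ is constant.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Rays} to three linearly independent vectors $\vc e\in\Omega$, with $\vc g=\mt F^T\mt F\vc e$.
\end{proof}

\section{Plastic junctions}
\label{Plastic}
For $i=1,2$ we fix $\mt R_i\in SO(3)$, $\mt V_i\in\mathcal M$ and $\vcg\phi_i\otimes\vcg\psi_i\in\mathcal S$, and write
\[
\mt A_i:=\mt R_i\mt V_i,\qquad \mt F_i(t):=\mt A_i(\mt 1+t\vcg\phi_i\otimes\vcg\psi_i),\qquad \vc e_i:=\mt V_i^2\vcg\phi_i\times\vcg\psi_i .
\]
The vectors $\vc e_i$ are the characteristic directions of \cite{DP}. We shall use two identities.

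\begin{lemma}
\label{Alg}
If $\mt G=\mt Q\mt F_i(t)$ with $\mt Q\in SO(3)$ and $t\in\R$, then
\begin{equation}
\label{ids}
\mt G^T\mt G\,\vc e_i=\mt V_i^2\vc e_i,\qquad
t=\frac{\mt G\vcg\phi_i\cdot\mt G\vcg\psi_i-\mt V_i\vcg\phi_i\cdot\mt V_i\vcg\psi_i}{|\mt V_i\vcg\phi_i|^2}.
\end{equation}
In particular, $t$ and $\mt Q=\mt G\mt F_i(t)^{-1}$ are continuous functions of $\mt G$.
\end{lemma}

\begin{proof}
We have $\mt G^T\mt G=(\mt 1+t\vcg\psi_i\otimes\vcg\phi_i)\mt V_i^2(\mt 1+t\vcg\phi_i\otimes\vcg\psi_i)$. The first identity follows from $\vcg\psi_i\cdot\vc e_i=\vcg\phi_i\cdot\mt V_i^2\vc e_i=0$. The second follows from $\mt G\vcg\phi_i=\mt Q\mt A_i\vcg\phi_i$ and $\mt G\vcg\psi_i=\mt Q\mt A_i(\vcg\psi_i+t\vcg\phi_i)$.
\end{proof}

\begin{definition}[cf.\ {\cite[Def.~4.1]{DP}}]
\label{DefPl}
Let $\rank(\mt A_1-\mt A_2)=2$ and $\bar t_1,\bar t_2\neq0$. The matrices $\bar{\mt F}_i:=\mt F_i(\bar t_i)$ form a \emph{plastic junction} with normal $\vc m\in\mathbb S^2$ if $\bar{\mt F}_1-\bar{\mt F}_2\in\R^3\otimes\vc m$, where $\R^3\otimes\vc m:=\{\vc b\otimes\vc m:\vc b\in\R^3\}$. The junction is \emph{locally rigid} if, for some $\delta>0$, the only solution $(\mt R,t_1,t_2)\in SO(3)\times\R^2$ of
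\begin{equation}
\label{rigid}
\mt R\mt F_1(t_1)-\mt F_2(t_2)\in\R^3\otimes\vc m,\qquad |\mt R-\mt 1|\leq\delta,\qquad |t_1-\bar t_1|+|t_2-\bar t_2|\leq\delta
\end{equation}
is $(\mt 1,\bar t_1,\bar t_2)$.
\end{definition}

\section{Stability of $V_{II}$ junctions}
\label{Stab}
We first recall the notions involved, following \cite[Defs.~5.1--5.3]{DP}, and then state and prove the theorem. At the end of the section we give a consequence of the proof and discuss the definitions.

\begin{definition}
\label{DefV}
Let $\bar{\mt F}_1,\bar{\mt F}_2$ form a locally rigid plastic junction with normal $\vc m$. Let $\gamma_1,\Pi_1,\Sigma,\Pi_2,\gamma_2$ be five distinct open half-planes, bounded by the same line through the origin and met in this order when turning around it, with
\[
\Pi_i\subset\vcg\psi_i^\perp,\qquad\Sigma\subset\vc m^\perp .
\]
They divide $\R^3$ into five wedges, labelled as in Figure \ref{Fig}. The two slipped wedges $\Omega_i$, $i=1,2$, have faces $\Sigma$ and $\Pi_i$, and are taken to be convex. A \emph{$V_{II}$ junction} is a continuous map $\vc y\colon\R^3\to\R^3$ such that
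\[
\vc y(\vc x)=\bar{\mt F}_1\vc x,\quad\bar{\mt F}_2\vc x,\quad\mt A_1\vc x,\quad\mt A_2\vc x,\quad\vc x\qquad\text{in }\Omega_1,\ \Omega_2,\ \Omega_3,\ \Omega_4,\ \Omega_5\text{ respectively.}
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[thick] (0,0)--(240:4) node[below] {$\gamma_1$};
\draw[thick] (0,0)--(170:4.5) node[left] {$\Pi_1$};
\draw[thick,red] (0,0)--(90:4) node[above,black] {$\Sigma$};
\draw[thick] (0,0)--(15:4.5) node[right] {$\Pi_2$};
\draw[thick] (0,0)--(300:4) node[below] {$\gamma_2$};
\fill (0,2.5) circle (2pt) node[below right] {$\vcg\xi$};
\draw[dashed,->] (0,2.5)--++(170:3) node[above] {$\vc x=\vcg\xi+s\vc e_1$};
\draw[dashed,->] (0,2.5)--++(15:3) node[above] {$\mt T\vc x=\vcg\xi+s\vc e_2$};
\node at (140:2.3) {$\Omega_1$};
\node at (40:2.5) {$\Omega_2$};
\node at (205:2.8) {$\Omega_3$};
\node at (338:2.8) {$\Omega_4$};
\node at (270:2.8) {$\Omega_5$};
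\end{tikzpicture}
\caption{\label{Fig}A $V_{II}$ junction seen along its axis, and the map $\mt T$ used in the proof of Theorem \ref{Main}.}
\end{figure}

\begin{definition}
\label{DefSep}
The matrix $\bar{\mt F}_i$ has the \emph{separation property} if it lies at positive distance from the set of all $\mt Q\mt U(\mt 1+t\vcg\phi\otimes\vcg\psi)$ with $\mt Q\in SO(3)$, $t\in\R$ and $(\mt U,\vcg\phi\otimes\vcg\psi)\in\mathcal M\times\mathcal S$ different from $(\mt V_i,\vcg\phi_i\otimes\vcg\psi_i)$.
\end{definition}

\begin{definition}
\label{DefStab}
A $V_{II}$ junction $\vc y$ is \emph{locally stable} if there is $\eps>0$ with the following property. Whenever $\vcg\rho\in W^{1,\infty}_{loc}(\R^3;\R^3)$ is $1-1$, $W(\nabla\vcg\rho)$ is locally integrable and $\|\nabla\vcg\rho-\nabla\vc y\|_{L^\infty}\leq\eps$, we have:
\begin{itemize}
\item[(T1)] $\int_{\mathcal B}\bigl(W(\nabla\vcg\rho)-W(\nabla\vc y)\bigr)\,\mathrm d\vc x\geq0$ for every bounded measurable $\mathcal B\subset\R^3$;
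\item[(T2)] this integral vanishes for all balls centred at the origin if and only if $\vcg\rho=\mt R\vc y+\vc c$ for some $\mt R\in SO(3)$, $\vc c\in\R^3$.
\end{itemize}
\end{definition}

The proof has three steps. We show that a competitor is affine along the direction $\vc e_i$ in $\Omega_i$. We then pair the points of $\Omega_1$ with those of $\Omega_2$, and deduce from local rigidity that the amounts of slip cannot change. Finally we compare the energies. The injectivity of the competitor will not be needed.

\begin{theorem}[{\cite[Thm.~5.1]{DP}}]
\label{Main}
Let $\vc y$ be a $V_{II}$ junction. Suppose that, for $i=1,2$, the matrix $\bar{\mt F}_i$ has the separation property and $(\mt V_i^2\vcg\phi_i\times\vcg\psi_i)\cdot\vc m\neq0$. Then $\vc y$ is locally stable.
\end{theorem}

\begin{proof}
Let $\delta$ be as in Definition \ref{DefPl}. We choose $\eps>0$ so small that:
\begin{enumerate}[(a)]
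\item $\eps<|\mt F^{-1}|^{-1}$ for each of the five values $\mt F$ of $\nabla\vc y$;
\item if $\mt F\in\{\mt A_1,\mt A_2,\mt 1\}$, $|\mt G-\mt F|\leq\eps$ and $W(\mt G)=0$, then $\mt G\in SO(3)\mt F$;
\item if $|\mt G-\bar{\mt F}_i|\leq\eps$ and $W(\mt G)<\infty$, then $\mt G=\mt Q\mt F_i(t)$ with $\mt Q\in SO(3)$ and $|\mt Q-\mt 1|+|t-\bar t_i|\leq\delta/2$.
\end{enumerate}
Here (b) can be achieved because the wells are disjoint and compact. In (c), the form of $\mt G$ comes from the separation property (rotations either stay away from $\bar{\mt F}_i$ or are themselves of the form $\mt Q\bar{\mt F}_i$), and the estimate comes from Lemma \ref{Alg}. Let $\vcg\rho$ be as in Definition \ref{DefStab}. By (c),
\begin{equation}
\label{form}
\nabla\vcg\rho=\mt Q_i\,\mt F_i(t_i),\qquad|\mt Q_i-\mt 1|+|t_i-\bar t_i|\leq\delta/2\qquad\text{a.e.\ in }\Omega_i,\ i=1,2,
\end{equation}
where $\mt Q_i\in SO(3)$ and $t_i\in\R$ depend on the point.

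\medskip\noindent\textit{Step 1: the half-lines.}
The vector $\vc e_i$ lies in the plane of $\Pi_i$ but not in the plane of $\Sigma$. Changing its sign if necessary, we may assume that $\vc e_i\in\Pi_i$. As $\Omega_i$ is the convex wedge with faces $\Sigma$ and $\Pi_i$,
\[
\Omega_i=\{\vcg\xi+s\vc e_i:\ \vcg\xi\in\Sigma,\ s>0\}.
\]
By (a), \eqref{ids} and \eqref{form}, Lemma \ref{Rays} applies in $\Omega_i$ with $\vc e=\vc e_i$ and $\vc g=\mt V_i^2\vc e_i$. Since $\vcg\rho$ is continuous up to $\Sigma$, there are constant vectors $\vc c_1,\vc c_2$ such that
\begin{equation}
\label{lines}
\vcg\rho(\vcg\xi+s\vc e_i)=\vcg\rho(\vcg\xi)+s\vc c_i\qquad\text{for all }\vcg\xi\in\Sigma,\ s>0.
\end{equation}

\noindent\textit{Step 2: the slips cannot change.}
Let $\mt T$ be the invertible linear map which is the identity on $\vc m^\perp$ and sends $\vc e_1$ to $\vc e_2$. It maps $\Omega_1$ onto $\Omega_2$ and preserves null sets. Subtracting the two identities \eqref{lines} eliminates $\vcg\rho(\vcg\xi)$ and gives
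\[
\vcg\rho(\vc x)-\vcg\rho(\mt T\vc x)=\frac{\vc x\cdot\vc m}{\vc e_1\cdot\vc m}\,(\vc c_1-\vc c_2)\qquad\text{for all }\vc x\in\Omega_1.
\]
Differentiating in a direction $\vcg\tau\perp\vc m$, for which $\mt T\vcg\tau=\vcg\tau$, we get $\nabla\vcg\rho(\vc x)\vcg\tau=\nabla\vcg\rho(\mt T\vc x)\vcg\tau$. In other words,
\[
\nabla\vcg\rho(\vc x)-\nabla\vcg\rho(\mt T\vc x)\in\R^3\otimes\vc m\qquad\text{for a.e.\ }\vc x\in\Omega_1.
\]
By \eqref{form}, the triple $\bigl(\mt Q_2(\mt T\vc x)^T\mt Q_1(\vc x),\,t_1(\vc x),\,t_2(\mt T\vc x)\bigr)$ therefore solves \eqref{rigid}. Local rigidity gives $t_1(\vc x)=\bar t_1$ and $t_2(\mt T\vc x)=\bar t_2$, so that
\begin{equation}
\label{inwell}
\nabla\vcg\rho\in SO(3)\bar{\mt F}_i\qquad\text{a.e.\ in }\Omega_i,\ i=1,2.
\end{equation}

\noindent\textit{Step 3: the energy.}
By \eqref{inwell}, $W(\nabla\vcg\rho)=W(\nabla\vc y)$ a.e.\ in $\Omega_1\cup\Omega_2$. In the other three wedges, $W(\nabla\vcg\rho)\geq0=W(\nabla\vc y)$. This proves (T1).

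Suppose that the integral in (T1) vanishes on all balls centred at the origin. Then $W(\nabla\vcg\rho)=0$ a.e.\ in $\Omega_3\cup\Omega_4\cup\Omega_5$, and by (b) and \eqref{inwell} we have $\nabla\vcg\rho\in SO(3)\nabla\vc y$ a.e.\ in $\R^3$. Bisect any non-convex wedge. By Corollary \ref{Liou}, on each of the resulting convex wedges $\vcg\rho$ is $\vc y$ followed by a proper rigid motion. For two adjacent wedges these motions agree on the image under $\vc y$ of the common face, which is a half-plane, and so they coincide. Hence $\vcg\rho=\mt R\vc y+\vc c$ on $\R^3$. The converse implication in (T2) is frame indifference.
\end{proof}

The same argument gives the rigidity result \cite[Thm.~5.2]{DP}.

\begin{corollary}
Let $D:=\Omega_1\cup\Sigma\cup\Omega_2$, and assume the hypotheses of Theorem \ref{Main}, except that $\vc y$ need only be defined on $D$. There is $\eps>0$ such that every $\vcg\rho\in W^{1,\infty}_{loc}(D;\R^3)$ with $W(\nabla\vcg\rho)<\infty$ and $|\nabla\vcg\rho-\nabla\vc y|\leq\eps$ a.e.\ equals $\mt R\vc y+\vc c$ for some $\mt R\in SO(3)$, $\vc c\in\R^3$.
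\end{corollary}

\begin{proof}
Steps 1 and 2 take place in $D$ and give \eqref{inwell}. Apply Corollary \ref{Liou} in $\Omega_1$ and in $\Omega_2$, and match the two rigid motions on $\Sigma$ as in Step 3.
\end{proof}

\begin{remark}
\label{Conv}
Our definitions spell out two points which are left implicit in \cite{DP}. First, the convexity of $\Omega_1$ and $\Omega_2$ is invoked in the proof of \cite[Thm.~5.1]{DP}, but is not listed in \cite[Def.~5.1]{DP}. Second, the wording of \cite[Def.~4.1]{DP} only excludes solutions of \eqref{rigid} with $\mt R\neq\mt 1$, whereas that proof uses local rigidity to conclude also that $t_i=\bar t_i$.

Both conditions hold for the junctions in \Tn\ found in \cite[Thm.~6.1]{DP}. There $\vcg\psi_1=\vcg\psi_2$, so that $D$ is a half-space. Moreover, local rigidity is checked there by showing that a Jacobian has full rank \cite[Prop.~4.2]{DP}, which makes $(\mt 1,\bar t_1,\bar t_2)$ an isolated solution.
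\end{remark}

The next result, which is not needed for Theorem \ref{Main}, shows that neither condition is a real restriction.

\begin{proposition}
\label{Sharp}
Let $\vc y$ be $1-1$, with $\bar{\mt F}_1,\bar{\mt F}_2\notin SO(3)$. Assume the hypotheses of Theorem \ref{Main} other than convexity and local rigidity, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\Omega_1$ or $\Omega_2$ is not convex;
\item $\mt F_1(\bar t_1+\kappa_1)-\mt F_2(\bar t_2+\kappa_2)\in\R^3\otimes\vc m$ for some $(\kappa_1,\kappa_2)\neq(0,0)$.
\end{enumerate}
Then $\vc y$ is not locally stable.
\end{proposition}

\begin{proof}
In case (i), say that $\Omega_1$ is not convex. It then contains an open half-space $H$ bounded by $\vcg\psi_1^\perp$. Define $\vcg\rho_\eta$ by replacing $\bar{\mt F}_1$ with $\mt F_1(\bar t_1+\eta)$ on $H$ in the definition of $\vc y$. In case (ii), say that $\kappa_1\neq0$, and put $H:=\Omega_1$. Define $\vcg\rho_\eta$ by replacing $\bar{\mt F}_i$ with $\mt F_i(\bar t_i+\eta\kappa_i)$ on $\Omega_i$, $i=1,2$. These two matrices agree on $\vc m^\perp$ because the $\mt F_i$ are affine in $t$.

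The restriction of $\mt F_i(t)$ to $\vcg\psi_i^\perp$ does not depend on $t$, so in both cases $\vcg\rho_\eta$ is continuous. It has locally finite energy, and $\vcg\rho_\eta-\vc y$ has Lipschitz constant $O(|\eta|)$. The map $\vc y$ is a homeomorphism of $\R^3$ with finitely many linear pieces, so its inverse is Lipschitz, and $\vcg\rho_\eta$ is $1-1$ for small $\eta$. By the separation property and Lemma \ref{Alg}, $W(\bar{\mt F}_1)=f(|\bar t_1|)$, while $W(\mt F_1(t))\leq f(|t|)$ for all $t$. As $\bar t_1\neq0$, for small $\eta$ of the appropriate sign we get $W(\nabla\vcg\rho_\eta)<W(\nabla\vc y)$ on $H$. Thus (T1) fails for every $\eps>0$.
\end{proof}

\section{Concluding remarks}
\label{Concl}
The proof of Theorem \ref{Main} uses only three properties of $W$: it is non-negative and frame indifferent, it vanishes at $\mt A_1$, $\mt A_2$ and $\mt 1$, and it satisfies (b) and (c) for small $\eps$. In particular, the fact that slips preserve volume plays no role.

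What is essential is that the wedges are unbounded, as they are in \cite[Thm.~5.1]{DP}. Indeed, let $\vc N(x_1,x_2)$ be a regular local parametrisation of the unit sphere. On a small ball, the map $\vcg\rho(\vc x)=(1+x_3)\vc N(x_1,x_2)$ satisfies the gradient hypotheses of Lemma \ref{Rays} with $\vc e=\vc g=(0,0,1)$, but it sends parallel segments to diverging ones. For statements on bounded domains, such as the two well result \cite[Thm.~3.1]{DP}, the plane strain theorem of \cite{BJ2} therefore remains the natural tool.

\end{document}
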